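\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\diamondsuit$\medskip}

\begin{document}
\title{Which laws of motion can an oscillating potential create?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle in a rapidly oscillating potential responds to effective forces that do not appear in its equation of motion, such as the ponderomotive force and its magnetic counterpart. We determine all smooth laws of motion that arise in this way. On a torus of dimension at least two, a system is a uniform limit of Newton's equations $\ddot x=-\nabla U(x,t)$ if and only if it is Hamiltonian and its Hamiltonian is convex in the momentum. A scalar potential can therefore make all particles with bounded initial velocities move relativistically, follow the geodesics of any metric, or stand still. If the convergence also includes first derivatives with respect to the initial data, the limits are exactly the motions of a charge in an electromagnetic field.
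\end{abstract}

\section{Introduction}

\subsection*{The question and its answer}
Shaking a potential changes the apparent laws of motion. A particle governed by
\begin{equation}
\ddot x=-\nabla U(x,t/\eps),
\label{eq:fast}
\end{equation}
with $U$ periodic in time, feels a ponderomotive force of order $\eps^2$ in addition to the mean force. Cox and Levi \cite{CL} showed that the next term of the averaged equation, of order $\eps^3$, has the form of a Lorentz force. In a formal expansion to higher order, Penin and Su \cite{PS} found a change of kinetic energy that imitates a curved metric. New kinds of force keep appearing, each as a small correction. This raises a basic question: \emph{which laws of motion can be produced at all, if the potential is ours to choose and the effect is allowed to be of order one?}

We answer this question for motion on a torus. The answer depends on how closely the true motion must imitate the effective one.

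If trajectories converge together with their derivatives in the initial data, then the possible limits are precisely the Lorentz equations (Theorem \ref{thm:lorentz}). Any vector potential can be created, and no other velocity-dependent force can. In this sense electromagnetism is the closure of Newtonian mechanics.

If trajectories need only converge uniformly, the class of limits is far larger. In dimension $n\ge2$ it consists of \emph{all Hamiltonian systems that are convex in the momentum, and no others} (Theorem \ref{thm:convex}). This is our main result. The mass of the particle is fixed throughout, the potential does not depend on the initial condition, and no exceptional set of initial conditions is discarded. Ponderomotive magnetism is the first link in the construction: oscillating magnetic fields create variable masses, and layers of variable mass, used repeatedly, create all convex kinetic energies.

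\subsection*{Related work}
The subject goes back to the vibrating pendulum of Stephenson \cite{St} and Kapitsa \cite{Ka}. The magnetic term was identified for the rotating quadratic saddle by Kirillov and Levi \cite{KL}, and for general periodic potentials in \cite{CL}. These works compute the averaged equation of a given potential. We are concerned with the inverse problem.

The nearest results on that problem come from control theory. Berger and Turaev \cite{BT} proved that compositions of horizontal and vertical shears are dense among Hamiltonian diffeomorphisms. Using this, Kazandjian, Pozzoli and Sigalotti \cite{KPS} showed that in $\R^n$ every Hamiltonian diffeomorphism is approximated by the end-time map of a controlled Newtonian system. There the particle may go anywhere at intermediate times, and free flight is reversed by swinging it around a harmonic well. On the torus they control densities in $L^r$, which allows small exceptional sets. For the Schr\"odinger equation, Beauchard and Pozzoli \cite{BP} produce gradient flows by cancelling a squared gradient in the potential, and then general flows by taking Lie brackets. The construction in our Theorem \ref{thm:lorentz} is a classical version of that idea, combined with the averaging of Kurzweil and Jarn\'ik \cite{KJ}. The converse part of that theorem is akin to Feynman's derivation of the Lorentz force from commutation relations \cite{Dy}.

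Theorem \ref{thm:convex} has a variational precursor in the theorem of Braides, Buttazzo and Fragal\`a \cite{BBF} that Riemannian metrics are dense among Finsler metrics under $\Gamma$-convergence. That kind of convergence controls minimizers only. The difficulty in our problem is to control \emph{all} trajectories, since a fine structure usually traps the particles that resonate with it. We borrow repeated lamination from the theory of composites \cite{Mi}, and the use of closed convex cones of attainable directions from geometric control \cite{Ju}.

\subsection*{Physical motivation}
Periodic driving is used to confine ions \cite{Pa} and to manufacture gauge fields for neutral atoms \cite{GD}. In such applications one starts with a desired Hamiltonian and looks for a drive. Our results give the limits of this method for a classical particle driven by a scalar potential. They are statements of principle: the potentials we construct are strong, and for Theorem \ref{thm:convex} they have many scales.

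\section{The limits of Newton's equation}

\subsection*{Setting and notation}
The position $x$ lies in $\T^n=\R^n/2\pi\mathbb Z^n$ and the momentum $p$ in $\R^n$. Positions along solutions are lifted to $\R^n$. A prime denotes the derivative in $x$, or in the only argument, and a bar denotes the mean over a fast periodic variable. Potentials, Hamiltonians and vector fields are $C^\infty$. A \emph{Newtonian system} is
\begin{equation}
\dot x=p,\qquad \dot p=-U'(x,t),
\label{eq:newton}
\end{equation}
with Hamiltonian $\frac12p^2+U$.

Consider any system of differential equations on $\T^n\times\R^n$, possibly time-dependent, with solutions $(X,P)$. A \emph{test} for it is a pair $(I,K)$, where $I=[t_0,t_1]$ and $K$ is a compact set of initial data at $t_0$ whose solutions exist on $I$. A second system \emph{follows it within $\eta$} on this test if, for every initial condition in $K$, its solution $(x,p)$ exists on $I$ and
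\begin{equation}
\max_{t\in I}|x(t)-X(t)|\le\eta,\qquad |p(t_1)-P(t_1)|\le\eta .
\label{eq:follow}
\end{equation}
The first system is \emph{attainable} if on each test, and for each $\eta>0$, some Newtonian system follows it within $\eta$. It is \emph{$C^r$-attainable} if one can also make the derivatives of $x(t)-X(t)$ in the initial data, up to order $r$, smaller than $\eta$ on $I\times K$. We apply the same words to a Hamiltonian when its Hamiltonian system has the property.

\subsection*{The main results}

\begin{thm}\label{thm:lorentz}
Let $n\ge1$. For a system on $\T^n\times\R^n$ the following are equivalent:
\begin{enumerate}
\item[(a)] it is $C^1$-attainable;
\item[(b)] it is $C^r$-attainable for every $r$;
\item[(c)] it is Hamiltonian, with $h=\frac12|p-A(x,t)|^2+\phi(x,t)$ for some $A$ and $\phi$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:convex}
Let $n\ge2$. A system on $\T^n\times\R^n$ is attainable if and only if it is Hamiltonian and its Hamiltonian $h(x,p,t)$ is convex in $p$.
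\end{thm}

Convexity need not be strict, and no growth condition is imposed. For an autonomous target the potential can be taken in the form \eqref{eq:fast}, on the torus or in Euclidean space.

\begin{cor}\label{cor:periodic}
Let $n\ge2$, and let $h(x,p)$ be convex in $p$, with $x\in\T^n$ or $x\in\R^n$. Suppose that its solutions $(X,P)$ starting in a compact set $K$ exist on $[0,T]$. For every sufficiently small $\eps$ and every $\eta>0$ there is a potential $U(x,\tau)$, of period one in $\tau$, with the following property. The solution of \eqref{eq:fast} with $(x,\dot x)(0)=(X,P)(0)\in K$ satisfies $|x-X|\le\eta$ on $[0,T]$, and $|\dot x-P|\le\eta$ at the multiples of $\eps$ in $[0,T]$.
\end{cor}

The proofs are in Section \ref{sec:proofs}. Some comments may help in reading the statements.

\begin{enumerate}
\item {\bf Micromotion.} The velocity of a shaken particle oscillates strongly about that of its guiding center $X$. This is why \eqref{eq:follow} compares positions at all times, but momenta only at the end of the interval. In Corollary \ref{cor:periodic} momenta are compared once per period.

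\item {\bf Faraday's law.} The equation of motion in Theorem \ref{thm:lorentz}(c) is
\[
\ddot X=E+B\dot X,\qquad E=-\phi'-\partial_tA,\qquad B=(A')^T-A'.
\]
Thus every $C^1$ limit of Newtonian systems obeys Faraday's law and has no magnetic charges.

\item {\bf The gap between the theorems.} The rigidity in Theorem \ref{thm:lorentz} comes from a Wronskian identity that survives $C^1$ limits but not uniform ones. The contrast resembles that between smooth isometric embeddings and the corrugated ones of Nash \cite{Na}.

\item {\bf Strong forces are unavoidable.} If the Hessians $U''$ stay bounded, a subsequence of the forces converges weakly in $t$ and uniformly in $x$. The limit is then Newtonian again.

\item {\bf What is not proved.} We do not know which convex Hamiltonians are attainable when $n=1$. The necessity of convexity is proved in all dimensions, but the proof uses periodicity in $x$. We do not estimate the size of $U$ in Theorem \ref{thm:convex}, and we do not require $U$ to be harmonic, as it would be in an ion trap.
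\end{enumerate}

\section{Applications of the theorems}

\subsection*{Magnetism as the leading effect}
Cox and Levi observed that the magnetic term is never of leading order for a rotating separable potential. By Theorem \ref{thm:lorentz}, once general potentials are allowed it can be the only term left. Here is the simplest case of the construction. In polar coordinates in the plane, let
\[
S=\frac{r^2}{\sqrt{2\eps}}\cos(2\theta-t/\eps),\qquad
U=-\frac{r^2}{\sqrt2\,\eps^{3/2}}\sin(2\theta-t/\eps)-\frac{r^2}{\eps}+2r^2 .
\]
This is a strong rotating saddle together with a static term that cancels its ponderomotive force. The computation in Section \ref{sec:lorentz} shows that solutions with fixed initial values of $x$ and $\dot x-S'$ converge to solutions of $\ddot X=4J\dot X$, where $J$ is the rotation by a right angle. The same computation shows that for a fixed number $2n$ of harmonics, with amplitudes of order $\eps^{-3/2}$, every vector potential occurs.

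\subsection*{New kinetic energies}
By Corollary \ref{cor:periodic}, each of the following motions is the guiding center motion of an equation \eqref{eq:fast} when $n\ge2$.
\begin{enumerate}
\item Relativistic motion in an electromagnetic field, $h=\sqrt{1+|p-A|^2}+\phi$.
\item Geodesic motion in any Riemannian metric, $h=\frac12\sum g^{ij}(x)p_ip_j$, and more generally the flow of any Tonelli Hamiltonian.
\item Motion without inertia, $h=b(x)\cdot p$. The particles follow the first-order equation $\dot X=b(X)$ whatever their initial velocities. The field $b$ may have attractors, although there is no friction.
\item Rest, $h=0$. A whole cloud of particles is held in place, and at the end each particle has almost its original velocity.
\end{enumerate}
On the other hand, a negative mass and the band Hamiltonian $\sum\cos p_i$ are not attainable.

\subsection*{Effective Hamiltonians}
For $U$ of period one in time, put $L=\frac12\dot x^2-U$. Mather's $\alpha$-function \cite{Ma}, which is also the effective Hamiltonian of homogenization theory, is
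\[
\alpha_U(c)=-\lim_{N\to\infty}\frac1N\min_\gamma\int_0^N(L-c\cdot\dot\gamma)\,dt .
\]
Inverse problems for effective Hamiltonians of static potentials are studied in \cite{LTY}. For time-periodic potentials we obtain the following.

\begin{cor}
If $n\ge2$, every convex function $h\colon\R^n\to\R$ is a locally uniform limit of functions $\alpha_U$.
\end{cor}

\pf We may assume that $h$ is smooth. Let $U$ follow $h(p)$ within $\eta$ for $t\in[0,1]$ and $|p|\le R$. We may take $U=0$ near $t=0,1$ and extend it periodically. Let $u(x,c)$ be the minimum of $\int_0^1(L-c\cdot\dot\gamma)\,dt$ over curves with $\gamma(1)=x$. Joining such curves backwards in time gives $\min_xu\le-\alpha_U(c)\le\max_xu$.

The function $u$ is locally Lipschitz. Where it is differentiable, $u_x=\dot\gamma(1)-c$ and $u_c=\gamma(0)-\gamma(1)$ for a minimizer $\gamma$. A minimizer solves \eqref{eq:newton} with $\dot\gamma(0)=c$. So for $|c|\le R$ we have $|u_x|\le\eta$ and $|u_c+h'(c)|\le\eta$. Hence $\alpha_U-h$ is within $O(\eta)$ of a constant on this ball, and that constant can be subtracted from $U$. \done

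\section{Proof of Theorems \ref{thm:lorentz} and \ref{thm:convex}}\label{sec:proofs}

\subsection{The general scheme}
We enlarge the class of attainable Hamiltonians in stages, using at each stage those already obtained. Two standard facts are needed. Both hold on finite time intervals, uniformly for initial data in compact sets.

\emph{Continuity.} Fix $H$ and $r\ge0$. If $\int_I\|G-H\|_{C^{r+1}}\,dt$ is small, with the norm taken on a compact neighborhood of the orbits of $H$, then the flow of $G$ is $C^r$ close to that of $H$. We may therefore allow finitely many jumps in $t$, since they can be smoothed afterwards.

\emph{Averaging} \cite{SVM}. If $Z(z,t,\tau)$ is periodic in $\tau$, the solutions of $\dot z=Z(z,t,t/\eps)$ converge as $\eps\to0$ to those of $\dot z=\overline Z(z,t)$. The convergence is uniform in the initial time. Applied to the variational equations, this also gives convergence of the derivatives in the initial data.

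\begin{lem}\label{lem:closed}
(a) A Hamiltonian is attainable if on each test it can be followed arbitrarily closely by attainable Hamiltonians.

(b) If for each fixed $t$ the autonomous Hamiltonian $H(\cdot,t)$ is attainable, then so is $H$.

(c) The attainable autonomous Hamiltonians form a convex set, closed under $C^1$ convergence on compact sets.
\end{lem}

\pf (a) If $G$ follows $H$ on $(I,K)$, then $(I,K)$ is a test for $G$. So a Newtonian system follows $G$ on it as closely as we wish.

(b) Suppose first that $H$ is piecewise constant in $t$. On each piece of $I$, choose a potential that follows $H$ on a compact neighborhood of the states reached at the start of that piece. Both position and momentum are matched at the end of each piece. Hence the concatenated potential follows $H$, with an error that tends to zero with the errors on the pieces. The general case follows from continuity and (a).

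(c) Alternate rapidly between $H_0$ and $H_1$, spending the fraction $\mu$ of the time on $H_1$. The result is attainable by (b), and it follows $(1-\mu)H_0+\mu H_1$ by averaging. Closedness follows from continuity and (a). \done

Let $\CC$ be the set of autonomous Hamiltonians $H$ such that $\frac12p^2+sH$ is attainable for every $s>0$. By Lemma \ref{lem:closed}(c), $\CC$ is a convex cone, closed under $C^1$ convergence on compact sets. Call $G$ \emph{$\CC$-valued} if $G(\cdot,s)\in\CC$ at each time $s$.

The flow of a $\CC$-valued $G$ \emph{can be executed in arbitrarily short time}, in the following sense. The Hamiltonian
\begin{equation}
\tfrac12p^2+\vartheta^{-1}G\big(x,p,(t-t_0)/\vartheta\big)
\label{eq:quick}
\end{equation}
is attainable by Lemma \ref{lem:closed}(b). In the time $s=(t-t_0)/\vartheta$ it becomes $G+\frac\vartheta2p^2$, whose flow tends to that of $G$ as $\vartheta\to0$.

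\begin{lem}\label{lem:cone}
If an autonomous $H$ can be followed arbitrarily closely on each test by $\CC$-valued Hamiltonians, then $H\in\CC$.
\end{lem}

\pf Fix $s>0$ and a test for $\frac12p^2+sH$. Divide $I$ into steps of length $\tau$. In each step, first apply the flow of $H$ for time $s\tau$, and then free flight for time $\tau$. This splitting method has first order, so the broken orbit stays within $O(\tau)$ of the true one.

Now fix $\tau$. Replace each flow of $H$ by the flow of a $\CC$-valued $G$ that follows it closely on a compact neighborhood of the relevant states. Execute this flow by \eqref{eq:quick} at the start of the step, and use free flight for the rest of the step. The resulting Hamiltonian is attainable. It follows $\frac12p^2+sH$ arbitrarily closely if we choose $\tau$ small, then $G$ accurate, and then $\vartheta$ small. Apply Lemma \ref{lem:closed}(a). \done

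The next lemma shows that only Hamiltonian systems need to be considered.

\begin{lem}\label{lem:ham}
Every attainable system is Hamiltonian.
\end{lem}

\pf By the Eliashberg--Gromov theorem \cite[Section 2.2]{HZ}, a uniform limit of symplectic embeddings of a ball has a symplectic derivative wherever it is differentiable. So the short-time flow maps of an attainable system are symplectic. The system therefore has the form $\dot X=h_p$, $\dot P=-h_x+E(t)$, with $h$ periodic in $x$ and $E(t)\in\R^n$.

Over a short interval $I$, its flow carries the torus $\{p=0\}$ to a Lagrangian graph $P=E_I+S'(X)$, where $S$ is periodic and $E_I=\int_IE\,dt$. Let $U$ follow the system within $\eta$ on this torus. Minimize
\[
\int_I\big(\tfrac12\dot\gamma^2-U\big)\,dt-S(\gamma(t_1))
\]
over all curves in $\T^n$. A minimizer solves \eqref{eq:newton} with $\dot\gamma(t_0)=0$ and $\dot\gamma(t_1)=S'(\gamma(t_1))$. By \eqref{eq:follow}, $E_I=O(\eta)$. As $\eta$ and $I$ are arbitrary, $E=0$. \done

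\subsection{Proof of Theorem \ref{thm:lorentz}}\label{sec:lorentz}
Clearly (b) implies (a).

\medskip\noindent{\bf (a) implies (c).} By Lemma \ref{lem:ham} the system has a Hamiltonian $h$. Fix an initial time $t_0$ and an initial point $(x_0,p_0)$. For a Newtonian system, the matrices $Y=\partial x/\partial x_0$ and $Z=\partial x/\partial p_0$ both solve $\ddot Y=-U''Y$. Since $U''$ is symmetric, the Wronskians are constant:
\[
Y^T\dot Y-\dot Y^TY=0,\qquad Y^T\dot Z-\dot Y^TZ=\mathrm{Id}.
\]
As long as $Y$ is invertible, these give $\frac d{dt}(Y^{-1}Z)=(Y^TY)^{-1}$. Hence
\begin{equation}
Z(t)=Y(t)\int_{t_0}^t(Y^TY)^{-1}\,ds .
\label{eq:wronskian}
\end{equation}
This identity contains neither $U$ nor time derivatives. On a short interval, the matrix $Y$ belonging to $h$ is close to $\mathrm{Id}$, so the same is true of the approximating Newtonian systems. Thus \eqref{eq:wronskian} passes to the limit and holds for the flow of $h$. Differentiating it at $t_0$ gives $h_{pp}(x_0,p_0,t_0)=\dot Z(t_0)=\mathrm{Id}$. This holds at every point and time, which proves (c).

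\medskip\noindent{\bf (c) implies (b).} Write $h=\frac12p^2+b(x,t)\cdot p+\Phi(x,t)$. For vector fields let $[v,w]=w'v-v'w$. For gradients this gives
\[
[f',g']=(f'\cdot g')'-2f''g' .
\]
Take the two pairs $(f,g)=(\cos x_i,\frac12b_i\sin x_i)$ and $(\sin x_i,-\frac12b_i\cos x_i)$. Their terms $-2f''g'$ add up to
\[
\big(\cos x_i\,\partial_i(b_i\sin x_i)-\sin x_i\,\partial_i(b_i\cos x_i)\big)e_i=b_ie_i .
\]
Summing over $i$, we obtain smooth functions of $(x,t)$, periodic in $x$, with
\[
b=g_0'+\sum_{j=1}^{2n}[f_j',g_j'] .
\]

Let $\zeta(t)\in[0,1]$ vanish near the ends of $I$, and set
\[
\Sigma(x,t,\tau)=\zeta\sum_{j=1}^{2n}\sqrt{2j}\,(f_j\cos j\tau+g_j\sin j\tau),\qquad
S=\zeta^2g_0+\eps^{-1/2}\Sigma(x,t,t/\eps).
\]
We use the potential
\[
U=\Phi-\partial_tS-\tfrac12|S'|^2 .
\]
The substitution $p=q+S'$ leaves $x$ unchanged and is the identity at both ends of $I$. It turns \eqref{eq:newton} into the system with Hamiltonian $\frac12q^2+q\cdot S'+\Phi$. For $z=(x,q)$ this system reads
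\[
\dot z=Z_0(z,t)+\eps^{-1/2}Z_1(z,t,t/\eps).
\]
Here $Z_0$ has Hamiltonian $\frac12q^2+\zeta^2q\cdot g_0'+\Phi$, and $Z_1=(v,-(v')^Tq)$ with $v=\Sigma'$.

Let a hat denote the $\tau$-antiderivative with zero mean. The substitution $z=w+\eps^{1/2}\hat Z_1(w,t,t/\eps)$ gives
\[
\dot w=Z_0+(\partial_wZ_1)\hat Z_1+O(\eps^{1/2}),
\]
where the remainder is small in each $C^r$ norm in $w$ on compact sets. By an integration by parts in $\tau$, the mean of $(\partial_wZ_1)\hat Z_1$ equals that of $\frac12[\hat Z_1,Z_1]$. The lift $v\mapsto(v,-(v')^Tq)$ preserves brackets, and
\[
\tfrac12\overline{[\hat v,v]}=\zeta^2\sum_{j=1}^{2n}[f_j',g_j'] .
\]
So as $\eps\to0$ the flow converges, with all derivatives in the initial data, to that of $\frac12q^2+\zeta^2b\cdot q+\Phi$. Finally let $\zeta\to1$ in $L^1(I)$ and use continuity. \done

\subsection{Proof of Theorem \ref{thm:convex}: necessity}
This half rests on a standard comparison of minimizers. By Lemma \ref{lem:ham} an attainable system has a Hamiltonian $h$. Fix $x\in\R^n$, a time $t_0$, and two momenta $c_0,c_1$. Let $I=[t_0,t_0+\tau]$ with $\tau$ small. For the solutions of $h$ with initial momentum $c_j$, the map from initial to final position is a diffeomorphism of $\R^n$ that is $C^1$ close to the identity. The preimage of $x$ is
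\[
\Xi_j=x-\tau h_p(x,c_j,t_0)+O(\tau^2).
\]

Let $U$ follow $h$ within $\eta$ on $\T^n\times\{c_0,c_1\}$. Among curves in $\R^n$ ending at $x$, let $\gamma_j$ minimize
\[
c_j\cdot\gamma(t_0)+\int_I\big(\tfrac12\dot\gamma^2-U\big)\,dt .
\]
A minimizer exists because $U$ is bounded. It solves \eqref{eq:newton} with $\dot\gamma_j(t_0)=c_j$, so $\gamma_j(t_0)=\Xi_j+O(\eta)$. Using each of the two curves as a competitor for the other, and adding the inequalities, we get
\[
(c_1-c_0)\cdot\big(\gamma_1(t_0)-\gamma_0(t_0)\big)\le0 .
\]
Let $\eta\to0$, divide by $\tau$, and let $\tau\to0$. This shows that $h_p$ is monotone in $p$, so $h$ is convex in $p$. \done

\subsection{Proof of Theorem \ref{thm:convex}: sufficiency}
From now on $n\ge2$. Steps 1--4 show that every convex Hamiltonian belongs to $\CC$, so that it can be \emph{added} to $\frac12p^2$. Step 5 removes the term $\frac12p^2$.

Let $\KK$ be the set of smooth convex functions $f(p)$ on $\R^n$ such that $\lambda(x)f(p)\in\CC$ for every smooth $\lambda\ge0$ on $\T^n$. Since $\CC$ is closed, it suffices to check this for $\lambda>0$. The set $\KK$ is a convex cone, and it contains all affine functions by Theorem \ref{thm:lorentz}.

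We shall use the following fact \cite[Theorems 10.8 and 25.7]{Ro}. Pointwise convergence of finite convex functions on an open convex set is locally uniform, and it is locally $C^1$ convergence if the functions and their limit are smooth. In particular, $\KK$ contains every smooth pointwise limit of its elements.

\subsubsection*{Step 1. Variable mass}

\begin{lem}\label{lem:mass}
$p_1^2$ and $p_2^2$ belong to $\KK$.
\end{lem}

\pf By symmetry it suffices to attain $\frac12p^2+\lambda(x)p_1^2$ for any $\lambda>0$. Put $w=2\sqrt\lambda$, and take $\zeta$ as before. For $1/\delta$ a large integer, the maps
\[
y(\xi,t)=\xi+\delta\,\zeta(t)\,w(\xi)\sin\theta\;e_1,\qquad \theta=\xi_2/\delta+t/\eps,
\]
are diffeomorphisms of $\T^n$. Consider the Hamiltonian $G(\xi,q,t)=\frac12|(y')^{-T}q|^2$. Its Lagrangian is $\frac12|y'\dot\xi|^2=\frac12|\dot x-\partial_ty|^2$, where $x=y(\xi,t)$. So the change of variables $x=y$, $p=(y')^{-T}q$ turns it into a system of the form $\frac12p^2+b(x,t)\cdot p$, which is attainable by Theorem \ref{thm:lorentz}. This change moves positions by $O(\delta)$, uniformly in $\eps$, and is the identity at the ends of $I$. Hence an attainable system follows $G$ within $O(\delta)$.

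Regard $\theta$ as an independent variable. Then
\[
(y')^{-T}q=q-\zeta wq_1\cos\theta\;e_2+O(\delta),
\]
where the remainder is small in $C^1$ as a function of $(\xi,q)$ on compact sets. As $\eps\to0$ with $\delta$ fixed, $G$ follows its mean over $\theta$, which is $\frac12q^2+\zeta^2\lambda q_1^2+O(\delta)$. Choose $\zeta$ close to $1$ in $L^1$, then $\delta$ small, then $\eps$ small, and apply Lemma \ref{lem:closed}(a). \done

\subsubsection*{Step 2. Layers}
We now alternate two Hamiltonians in thin layers, which every particle is made to cross. A \emph{laminate} consists of an index $i$ and a function
\[
F(\theta,p,\sigma)=(1-\sigma\chi(\theta))f_0(p)+\sigma\chi(\theta)f_1(p),\qquad 0\le\sigma\le1,
\]
where $f_0,f_1\in\KK$ and $\chi\colon\T\to[0,1]$ is smooth. The parameter $\sigma$ serves to switch the layers on and off.

Let $q$ denote the components of $p$ other than $p_i$. Let $\Pi(\theta,q,E,\sigma)$ be the root $p_i$ of the equation $F=E$ at which $\partial F/\partial p_i>0$. By convexity there is at most one such root, and if it exists for $E$ then it exists for all larger values. By the implicit function theorem, $\Pi$ is smooth on a relatively open set, and $\Pi_E>0$.

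Call the laminate \emph{passable} on an open convex set $O\subset\R^n$ if, for all $p\in O$ and $\sigma\in[0,1]$, there is an $E$ such that $\Pi(\theta,q,E,\sigma)$ exists for all $\theta$ and
\begin{equation}
\overline\Pi(q,E,\sigma)=p_i .
\label{eq:action}
\end{equation}
The solution $E=\widehat F(p,\sigma)$ is then unique and smooth, and $\widehat F(p,0)=f_0(p)$. We call $\widehat F(\cdot,1)$ the \emph{effective Hamiltonian}. Equation \eqref{eq:action} is the classical expression of energy in terms of action.

The function $\widehat F$ is convex in $p$. Indeed, the set $\{(p,E):F(\theta,p,\sigma)\le E\}$ is convex, and $\Pi$ is the largest value of $p_i$ in it for given $(q,E)$. So $\Pi$ and $\overline\Pi$ are concave in $(q,E)$. As $\overline\Pi$ increases with $E$, its inverse $\widehat F$ is convex.

\begin{lem}\label{lem:layers}
Let $f$ be smooth and convex on $\R^n$. Suppose that for each open ball $O$ there are laminates, passable on $O$, whose effective Hamiltonians converge to $f$ pointwise on $O$. Then $f\in\KK$.
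\end{lem}

\pf Fix $\lambda>0$ and a test for $\lambda f$. Choose $O$ containing all momenta on its orbits. Choose a laminate whose effective Hamiltonian is $C^1$ close to $f$ near those momenta. Then choose a smooth $\sigma(t)$ that vanishes near the ends of $I$ and equals $1$ outside a set of small measure. By continuity,
\[
\widehat H=\lambda(x)\widehat F(p,\sigma(t))
\]
follows $\lambda f$ closely, with momenta remaining in $O$. For $1/\delta$ an integer, the Hamiltonian
\[
H_\delta=\lambda(x)F(x_i/\delta,p,\sigma(t))
\]
is $\CC$-valued, by the definition of $\KK$. By Lemma \ref{lem:cone}, it remains to show that $H_\delta$ follows $\widehat H$ as $\delta\to0$.

Let $y$ denote the coordinates of $x$ other than $x_i$, and let $e$ be the value of the Hamiltonian. Put
\[
\PP(\theta,x,q,e,t)=\Pi\big(\theta,q,e/\lambda(x),\sigma(t)\big).
\]
On the branch $p_i=\PP(x_i/\delta,x,q,e,t)$ we have $\dot x_i>0$. So we can use $x_i$ as the independent variable. Differentiating the identity $H_\delta=e$ on this branch turns Hamilton's equations into
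\begin{equation}
\frac{dy}{dx_i}=-\PP_q,\qquad \frac{dq}{dx_i}=\PP_y,\qquad
\frac{dt}{dx_i}=\PP_e,\qquad \frac{de}{dx_i}=-\PP_t .
\label{eq:reduced}
\end{equation}
No derivative with respect to $\theta$ occurs here, so \eqref{eq:reduced} is in the standard form for averaging. The averaged system is \eqref{eq:reduced} with $\overline\PP$ in place of $\PP$. By \eqref{eq:action}, this is exactly the same reduction applied to $\widehat H$. Passability ensures that $\PP$ is defined, for all $\theta$, in a neighborhood of the averaged orbits.

At $t_0$ we have $\sigma=0$, so the two reduced systems have the same initial data. Hence $(y,q,t,e)$ converge uniformly as functions of $x_i$; here we continue the orbits slightly beyond $t_1$, keeping $\sigma=0$. Since $\PP_e$ is bounded above and below by positive constants, $(x,q,e)$ also converge uniformly as functions of $t$. Finally, $\PP$ does not depend on $\theta$ at $t_1$, so $p_i(t_1)$ converges as well. \done

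\subsubsection*{Step 3. Squaring}
This step takes us beyond quadratic Hamiltonians. It uses the second coordinate as an auxiliary direction.

\begin{lem}\label{lem:square}
If $f\in\KK$ is positive and depends only on $p_1$, then $f^2\in\KK$. Consequently $e^{p_1}\in\KK$.
\end{lem}

\pf The function $f^2$ is convex. Given a ball $O$, choose $M>\sup_Of$. Take $i=2$ and
\[
f_0=(M+\eps p_2)^2,\qquad f_1=f_0+4M(f-M).
\]
Both functions belong to $\KK$, by Lemma \ref{lem:mass}. Let $\chi$ be supported in $[0,\pi]$. For $p\in O$ and $E>0$, the root $\Pi$ is given by $M+\eps\Pi=\sqrt{E+4M\sigma\chi(M-f)}$. So \eqref{eq:action} becomes
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\sqrt{E+4M\sigma\chi(\theta)(M-f)}\,d\theta=M+\eps p_2 .
\label{eq:square}
\end{equation}
The left side increases to infinity with $E$. At $E=0$ it is at most $\sqrt{M(M-f)}$, which is less than $M$ uniformly on $O$. Hence the laminate is passable on $O$ for small $\eps>0$.

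Now set $\sigma=1$, let $\eps\to0$, and let $\chi$ tend in $L^1$ to the indicator of $[0,\pi]$. Equation \eqref{eq:square} tends to
\[
\tfrac12\sqrt E+\tfrac12\sqrt{E+4M(M-f)}=M .
\]
Its left side is strictly increasing in $E$, and its root is $E=f^2$. The effective Hamiltonians therefore converge to $f^2$, and Lemma \ref{lem:layers} applies.

The positive quadratic $1+p_1/N+p_1^2/N^2$ lies in $\KK$. For $N=2^k$, squaring $k$ times shows that its $N$th power lies in $\KK$. These powers converge to $e^{p_1}$. \done

\begin{rem}
The mechanism is simple. In one set of layers the particle moves along $x_1$ with velocity $4Mf'$, and in the other it does not move along $x_1$. Its speeds across the two sets are proportional to $2M-f$ and $f$. So it spends the fraction $f/2M$ of its time in the first set, and its mean velocity is $2ff'$.
\end{rem}

\subsubsection*{Step 4. Maxima}
Very thin layers carrying the exponential put a floor under a given Hamiltonian.

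\begin{lem}\label{lem:max}
Let $f\in\KK$ satisfy $\partial_1f\ge\kappa>0$ on $\R^n$. Then $\max(f,0)$ is a locally uniform limit of functions $g\in\KK$ with $\partial_1g>0$.
\end{lem}

\pf Take $i=1$, $f_0=f$ and $f_1=e^{p_1}$. Let $\chi$ be supported in an interval of length $\vartheta$ and equal to $1$ on a subinterval. Then $\partial F/\partial p_1>0$ everywhere. As a function of $p_1$, $F$ has range $\R$ where $\sigma\chi<1$, and range $(0,\infty)$ where $\sigma\chi=1$.

Thus $\Pi$ exists for all $\theta$ when $\sigma<1$ and $E\in\R$, and when $\sigma=1$ and $E>0$. By monotone convergence, $\overline\Pi$ runs from $-\infty$ to $+\infty$ over these ranges of $E$. For $\sigma=1$ and $E\downarrow0$, this is because $\Pi=\log E$ on the subinterval. So the laminate is passable on $\R^n$. Its effective Hamiltonian $g$ is positive and satisfies $\partial_1g=1/\overline\Pi_E>0$. It belongs to $\KK$ by Lemma \ref{lem:layers}.

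Fix $p=(p_1,q)$ and $E>0$, and let $\Pi_0$ solve $f(\Pi_0,q)=E$. The root $\Pi$ lies between $\Pi_0$ and $\log E$, and it equals $\Pi_0$ off the support of $\chi$. Hence $\overline\Pi\to\Pi_0$ as $\vartheta\to0$. Now $\Pi_0-p_1$ has the sign of $E-f(p)$. So for small $\vartheta$ we have $g(p)<E$ if $E>f(p)$, and $g(p)>E$ if $E<f(p)$. Since $g>0$, it follows that $g(p)\to\max(f(p),0)$. By convexity the convergence is locally uniform. \done

\begin{lem}\label{lem:all}
Every autonomous Hamiltonian $h(x,p)$ that is convex in $p$ belongs to $\CC$.
\end{lem}

\pf Let $\ell_1,\dots,\ell_N$ be affine functions with $\partial_1\ell_1>\dots>\partial_1\ell_N$. We claim that $\max_j\ell_j$ is a locally uniform limit of functions $f\in\KK$ with $\partial_1f\ge\partial_1\ell_N$. For $N=1$ take $f=\ell_1$. If $f$ is such an approximation for $\ell_1,\dots,\ell_{N-1}$, then Lemma \ref{lem:max} applies to $f-\ell_N$. The resulting functions $g+\ell_N$ approximate $\max(f,\ell_N)$ and have the required slope. This proves the claim by induction.

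Every convex function on $\R^n$ is a locally uniform limit of finite maxima of affine functions, and a small perturbation makes their slopes in $p_1$ distinct. Hence $\KK$ contains every smooth convex function.

Finally, convolve $h$ in $x$ with a smooth nonnegative approximate identity, and replace the convolution integral by Riemann sums. This approximates $h$, in $C^1$ on compact sets, by finite sums $\sum\lambda_j(x)h(x_j,p)$ with $\lambda_j\ge0$. These sums lie in $\CC$, and therefore so does $h$. \done

\subsubsection*{Step 5. Stopping the particle}
It remains to cancel free flight. We shall store the particles in many small wells, sorted by momentum, and later restore their momenta. The main point is that the displacement caused by sorting is bounded independently of the length of storage. We first work with one degree of freedom, $(\theta,p)\in\T\times\R$.

\begin{lem}\label{lem:bands}
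Let $u_0<\dots<u_N$ and $\tilde u_0<\dots<\tilde u_N$ be smooth functions on $\T$, where $u_j$ and $\tilde u_j$ have the same mean. There is a Hamiltonian $G(\theta,p,s)$, $0\le s\le1$, convex in $p$ and with $|G_p|\le8\pi(N+1)$, whose flow carries the graph of each $u_j$ to that of $\tilde u_j$.
\end{lem}

\pf The positive densities $\rho_j=u_j-u_{j-1}$ and $\tilde\rho_j=\tilde u_j-\tilde u_{j-1}$ have equal integrals. Let $y_j$ be the orientation-preserving circle diffeomorphism that pushes $\rho_j$ to $\tilde\rho_j$, lifted so that $y_j(0)=0$. Then $|y_j(\xi)-\xi|<2\pi$. The isotopy
\[
\xi\mapsto\xi+s\big(y_j(\xi)-\xi+8\pi j\big)
\]
has a velocity field $v_j(\theta,s)$ with $|v_j-8\pi j|<2\pi$. It transports $\rho_j$ to $\tilde\rho_j$ through positive densities $\rho_j(\theta,s)$ satisfying $\partial_s\rho_j+\partial_\theta(v_j\rho_j)=0$. The extra turns $8\pi j$ make the velocities increase with $j$, and this is what permits a convex Hamiltonian.

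Let $u_0(\theta,s)$ interpolate linearly between $u_0$ and $\tilde u_0$. Since its mean is constant, there is a periodic $G_0$ with $\partial_su_0+\partial_\theta G_0=0$. Define $u_j(\theta,s)=u_{j-1}+\rho_j$ and $G_j=G_{j-1}+v_j\rho_j$. Then $\partial_su_j+\partial_\theta G_j=0$ for all $j$. This is the Hamilton--Jacobi equation for the moving graph of $u_j$, provided that $G(\theta,u_j,s)=G_j$.

To construct such a $G$, take a smooth nondecreasing $\Theta$ with $\Theta(r)=0$ for $r\le-\frac14$ and $\Theta(r)+\Theta(-r)=1$. Put $r_j=\frac12-(v_j-8\pi j)/8\pi$, so that $\frac14<r_j<\frac34$. Define $G$ by $G(\theta,u_0,s)=G_0$ and
\[
G_p=4\pi+8\pi\sum_{j=1}^N\Theta\Big(\frac{p-u_{j-1}}{\rho_j}-r_j\Big).
\]
Then $G$ is smooth and convex in $p$, and $0<G_p\le8\pi(N+1)$. For $p\in[u_{j-1},u_j]$, the terms of the sum before the $j$th equal $1$, and those after it vanish. So the mean of $G_p$ over this interval is $8\pi j-4\pi+8\pi(1-r_j)=v_j$. Thus $G(\theta,u_j,s)=G_j$ for all $j$. \done

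\begin{lem}\label{lem:zero}
The zero Hamiltonian is attainable.
\end{lem}

\pf Fix $I$ and $\eta$, and suppose that $K\subset\T^n\times[-R,R]^n$. Choose $N\ge2$ with $R/N$ small compared with $\eta$. Then choose $\delta$, with $1/\delta$ an integer, so that $\delta N$ is small compared with $\eta$. Put $T=(t_1-t_0)/\delta$ and $c_j=-R+2Rj/N$.

Take smooth functions $\beta_1,\dots,\beta_N\ge0$ on $\T$, with disjoint supports and each with mean $R/N$. The storage Hamiltonian is
\[
H_*=\tfrac12p^2+U_*(\theta),\qquad U_*=-\tfrac12\sum_k\beta_k^2 .
\]
For $0\le j\le N$, the function
\[
u_j^*=\sum_{k\le j}\beta_k-\sum_{k>j}\beta_k
\]
is smooth and has mean $c_j$. Its graph lies in $\{H_*=0\}$ and is therefore invariant. The region between the graphs of $u_0^*$ and $u_N^*$ is $\{H_*\le0\}$. Above a point outside all the supports, this region consists of a single equilibrium, which other orbits cannot pass. So orbits in the region move by at most $2\pi$ in $\theta$.

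Now set $u_j=(1-\eps)u_j^*+\eps c_j$. These functions are strictly ordered and have means $c_j$. As $T$ is fixed, for small $\eps>0$ the time-$T$ flow of $H_*$ carries their graphs to graphs $\tilde u_j$. These are again strictly ordered, and they have the same means because the flow is Hamiltonian. Also, for small $\eps$, orbits starting between the graphs of $u_0$ and $u_N$ move by at most $3\pi$ in $\theta$ up to time $T$.

Consider the following cycle:
\begin{enumerate}
\item carry the circles $p=c_j$ to the graphs of $u_j$, by Lemma \ref{lem:bands};
\item apply the flow of $H_*$ for time $T$;
\item carry the graphs of $\tilde u_j$ back to the circles $p=c_j$, by Lemma \ref{lem:bands}.
\end{enumerate}
The cycle maps each band $c_{j-1}\le p\le c_j$ to itself. So for $|p|\le R$ it changes $p$ by at most $2R/N$. At every stage, the displacement in $\theta$ is at most $16\pi(N+1)+3\pi$.

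Run this cycle in all the pairs $(\theta,p)=(x_i/\delta,p_i)$ at once. The second stage is the Newtonian flow of $\sum_iU_*(x_i/\delta)$ for time $\delta T=t_1-t_0$. The first and third stages have Hamiltonians of the form $\delta\sum_iG(x_i/\delta,p_i,s)$, which are $\CC$-valued by Lemma \ref{lem:all}. Execute these two stages by \eqref{eq:quick} in a very short time, and shorten the second stage accordingly. We obtain an attainable Hamiltonian on $I$ that keeps positions within $O(\delta N)$ of their initial values and restores momenta to within $O(R/N)$. Lemma \ref{lem:closed}(a) finishes the proof. \done

\subsubsection*{Conclusion}
Let $h(x,p)$ be convex in $p$, and let $0<\mu<1$. By Lemmas \ref{lem:all}, \ref{lem:zero} and \ref{lem:closed}(c), the Hamiltonian
\[
h+\tfrac\mu2p^2=(1-\mu)\cdot0+\mu\big(\tfrac12p^2+h/\mu\big)
\]
is attainable. Letting $\mu\to0$ shows that $h$ is attainable. Time-dependent $h$ are covered by Lemma \ref{lem:closed}(b). Theorem \ref{thm:convex} is proved. \done

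\subsection{Proof of Corollary \ref{cor:periodic}}
On the torus, let $K_1$ be a compact neighborhood of the orbits in question. For small $\eps$, the pair $([0,\eps],K_1)$ is a test for $h$. Choose a potential that follows $h$ on it within $\eta_1$. By continuity we may make it vanish near $t=0$ and $t=\eps$, at the cost of doubling $\eta_1$. Extend it with period $\eps$. Only finitely many periods meet $[0,T]$, and the flow of $h$ is continuous, so the total error tends to zero with $\eta_1$.

In $\R^n$, multiply $h$ by a nonnegative cutoff in $x$ that equals $1$ near the orbits, and extend the product with a large period. Rescaling $x$ and $t$ by the same factor makes this period $2\pi$. The rescaling preserves both convexity and the form of Newton's equation, so the result on the torus applies. \done

\end{document}
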